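\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\HH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Sheaves of high rank on three dimensional projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chern characters of semistable sheaves on $\P^3$ in two ranges of unbounded rank: for all slopes in an interval around $\frac12$, and for every first Chern class once the rank exceeds an explicit cubic bound. The second Chern character is unrestricted. Treating finitely many further pairs of rank and degree, we extend Schmidt's classification from rank four to rank thirteen.
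\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chern characters of semistable sheaves on $\P^2$ are known in every rank by work of Dr\'ezet and Le Potier \cite{DLP}. On $\P^3$ the classification has advanced one rank at a time. Rank one is classical, rank two is in \cite{OS,Sch20}, rank three is in \cite{MR}, and Schmidt \cite{Sch21} treated all ranks up to four. In arbitrary rank there are inequalities, for $\ch_2$ in \cite{Li19a,Kos} and for $\ch_3$ in \cite{Sun}. Here we give the exact answer for two infinite families of ranks and degrees, and for all ranks up to thirteen.

As in \cite{Sch21}, let $D(r,c)$ be the largest $\ch_2$ of a slope-semistable sheaf of rank $r$ and degree $c$. Let $E(r,c,d)$ be the largest $\ch_3$ of a $2$-Gieseker-semistable sheaf with $\ch_{\le2}=(r,c,d)$. All smaller values allowed by integrality occur, $D(r,-c)=D(r,c)$, and twisting changes $c$ by multiples of $r$ \cite[Propositions 3.3 and 3.4]{Sch21}. So these two functions contain the whole classification.

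Our formulas are shorter in integral coordinates. For $c\ge0$ write $d=-m-\frac c2$ with $m\in\Z$, and define integers $m_0$, $n_+$, $n_-$ by
\begin{gather*}
D(r,\pm c)=-m_0(r,c)-\tfrac c2,\\
E(r,c,d)=n_+(r,c,m)+\tfrac c6,\qquad E(r,-c,d)=n_-(r,c,m)-r+\tfrac{11}6c-2d.
\end{gather*}
Thus $n_+$ is the maximum of $\chi(E(-2))$ in degree $c$, and $n_-$ is the maximum of $\chi(E)$ in degree $-c$. Each formula for $n_\pm$ below holds for all $m\ge m_0$. We set $\binom x2=0$ for $x<2$.

\begin{thm}\label{thm:A}
Let $\varphi=\frac{\sqrt3-1}2$, and assume $\varphi<\frac cr<1-\varphi$.
\begin{enumerate}
\item If $2c\le r$, then $m_0=0$ and $n_+=\binom{m+1}2$.
\item If $2c>r$, put $p=2c-r$, $q=r-c$, $\psi(0)=0$, and $\psi(j)=\lfloor jq/p\rfloor+1$ for $0<j<p$. Then $m_0=-p$ and $n_+(r,c,-p)=-q$. For $m>-p$,
\[
n_+=\max\left\{\binom{m+j+1}2-\psi(j)\ :\ j=\max(0,-m)\text{ or }j=p-1\right\}.
\]
\end{enumerate}
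\end{thm}

The second family is governed by the numerical characters that Gruson and Peskine \cite{GP} used for space curves. Let $c\ge1$. For $m\ge\binom{c-1}2$ write $m=\binom c2+ac+f$ with $0\le f<c$, and form the multiset
\[
K(c,m)=\{a+1,\dots,a+c-1\}\cup\{a+f\}.
\]
For $0\le m<\binom{c-1}2$ let $K(c,m)=K(c-1,m)\cup\{0\}$. Define
\[
N(c,m)=\sum_{k\in K(c,m)}\binom{k+1}2,\qquad \rho(c,m)=N(c,m)+2m+3c,
\]
and let $M(r,c)$ be the least $m\ge0$ with $\rho(c,m)\ge r$. Put $N^+(r,1,m)=\binom{m+1}2$. For $c\ge2$ put $M'=M(\lfloor (c-1)r/c\rfloor+1,c-1)$ and $\kappa'=\max K(c-1,M')$, and set
\[
N^+(r,c,m)=\begin{cases}N(c,m)&\text{if }m\le M'+\kappa'+1,\\ N(c-1,M')+\binom{m-M'+1}2&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:B}
Let $r\ge4$.
\begin{enumerate}
\item If $c\ge1$ and $6r>c(c^2+4c+6)$, then
\[
m_0=M(r,c),\qquad n_+=N^+(r,c,m),\qquad n_-=\binom{m-M(r-1,c)-1}2.
\]
\item For $m\ge1$ we have $n_-(r,0,m)=\binom{m-M(r,1)-2}2$.
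\end{enumerate}
\end{thm}

The values $D(r,0)=E(r,0,0)=0$ are in \cite{Sch21}. Nine pairs $(r,c)$ with $4\le r\le13$ and $0\le 2c\le r$ remain.

\begin{thm}\label{thm:C}
The formulas of Theorem \ref{thm:A} also hold for $(r,c)=(11,4)$ and $(11,7)$. For the other eight pairs the values are as follows, with exceptions in parentheses.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l|l}
(r,c)&m_0&n_+&n_-\\\hline
(6,2)&0&\binom m2+1\quad(0\text{ if }m=0)&\binom{m-1}2-1\quad(0\text{ if }m=0,2)\\
(9,3)&0&\binom m2+1\quad(0\text{ if }m\le1)&\binom{m-1}2-1\quad(0\text{ if }m=0)\\
(10,3)&1&\binom m2+1\quad(0\text{ if }m=1)&\binom{m-1}2\\
(11,3)&1&\binom m2+1\quad(0\text{ if }m=1)&\binom{m-2}2\\
(12,3)&2&\binom m2+1&\binom{m-2}2\\
(13,3)&2&\binom m2+1&\binom{m-3}2\\
(12,4)&0&\binom m2\quad(2\text{ if }m=2)&\binom{m-1}2-1\quad(0\text{ if }m=0)\\
(13,4)&1&\binom m2\quad(2\text{ if }m=2)&\binom{m-1}2
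\end{array}
\]
Hence $D(r,c)$ and $E(r,c,d)$ are determined whenever $r\le13$, and in every rank when $|c|\le3$.
\end{thm}

The cases $r\le4$ recover the results of \cite{Sch21}. For $m=0$ the class $n=0$ in Theorem \ref{thm:A} is that of a Steiner sheaf, and the stability of general Steiner bundles of slope greater than $\varphi$ is due to Coskun, Huizenga and Smith \cite{CHS}. Theorem \ref{thm:B} gives $D(55,5)=5\cdot(-\frac52)$ and $D(11,1)=-\frac72$. So the first part of \cite[Question 1.2]{Sch21}, on scaling, has a negative answer.

We do not obtain the classification for all $(r,c)$. The first pairs left open are $(14,\pm4)$ and $(14,\pm5)$. The upper bounds of Section \ref{sec:upper} cover every rank and degree, but the table shows that they are not always sharp.

\subsubsection*{Ingredients in the proof}
In place of the wall-by-wall analysis of \cite{Sch21}, we use Harder--Narasimhan filtrations at one boundary point of the space of tilt stability conditions of \cite{BMT}. This is the Brill--Noether stability of \cite{Li19b}. Repeatedly twisting and truncating proves a Gruson--Peskine bound for semistable objects of any rank. For tilt-semistable objects of rank zero such a bound is due to Macr\`i and Schmidt \cite[Theorem 3.4]{MS}. To control $\ch_2$ we borrow from \cite{Sch21} the idea of comparing the $\ch_3$ bounds of a sheaf and of its dual.

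The examples come from two constructions. One is to extend stable sheaves whose slopes are Farey neighbours, a device familiar on surfaces \cite{CH,GL}. The other is to take kernels of evaluation maps of rank one sheaves on surfaces.

\subsubsection*{Plan of the paper}
Section \ref{sec:stab} sets up stability and Section \ref{sec:prep} contains the combinatorics. Sections \ref{sec:GP} and \ref{sec:upper} prove the upper bounds. The three theorems are completed in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\subsubsection*{Notation}
We work over $\mathbb C$. For a complex $X$ with $\ch(X)=(r,c,d,e)$ we write
\begin{center}
\begin{tabular}{rl}
$r(X),\ c(X)$& the rank $r$ and the degree $c$\\
$m(X),\ n(X),\ w(X)$& the integers $-d-\frac c2$, \ $e-\frac c6$, \ $m(X)+c$\\
$[r,c,m,n]$& the class of $X$\\
$X^*$& the sheaf $X^\vee(1)$, if $X$ is a torsion-free sheaf
\end{tabular}
\end{center}

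\section{Stability conditions}\label{sec:stab}

If $X$ has class $[r,c,m,n]$, then $X(1)$ has class $[r,c+r,m-c-r,n-m]$. Riemann--Roch gives
\[
\chi(X(-1))=n-m,\quad\chi(X(-2))=n,\quad\chi(X(-3))=n+w,\quad\chi(X(-4))=n+2m+3c-r,
\]
and, for $X'$ of class $[r',c',m',n']$,
\begin{equation}\label{eq:euler}
\chi(X,X')=r(r'+c'-2m'+n')+c(m'-2c'-3r')-m(2r'+c')-nr'.
\end{equation}
For a plane $V$ and $k\ge0$, the class of $\OO_V(-k)$ is $[0,1,k,\binom{k+1}2]$. For a plane curve $C$ of degree $k+1$, the class of $\II_C(1)$ is $[1,1,k,\binom{k+1}2]$.

The Harder--Narasimhan factors of a torsion-free sheaf for $\mu=c/r$ are called its \emph{slope factors}. A torsion-free sheaf $E$ is \emph{$2$-Gieseker-semistable} if it is slope-semistable and $m(E')/r(E')\ge m(E)/r(E)$ for all subsheaves $E'$ of slope $\mu(E)$. The Bogomolov inequality for a slope-semistable sheaf reads $m\ge-c(c+r)/2r$. It gives $m\ge0$ if $-1\le\mu\le0$, and $w>0$ if $0<\mu<1$.

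A torsion-free sheaf $E$ has $w(E^*)\le w(E)$. If $E$ is reflexive, equality holds and $\mathcal{E}xt^1(E,\OO)$ has finite length. Serre duality then yields
\begin{equation}\label{eq:dual}
\chi(E^\vee(l))\ge-\chi(E(-4-l)),
\end{equation}
with equality if $E$ is locally free.

Let $\cA$ be the tilted heart $\mathrm{Coh}^0(\P^3)$. Its objects are the complexes $X$ with cohomology in degrees $-1$ and $0$ such that $\HH^{-1}(X)$ is torsion-free with $\mu_{\max}\le0$ and $\HH^0(X)$ has $\mu_{\min}>0$. Torsion sheaves have slope $+\infty$. This abelian category is noetherian, $c\ge0$ on it, and $c=0$ implies $m\le0$ \cite[Section 3.2]{BMT}.

Set $t=m/c$, with $t=-\infty$ if $c=0$. Call $X\in\cA$ \emph{$t$-semistable} if $t(Y)\ge t(X)$ for all subobjects $Y\ne0$. Every object has a filtration whose \emph{$t$-factors} are $t$-semistable with strictly increasing $t$, running from $t_{\min}$ to $t_{\max}$. To see this, divide by the largest subobject with $c=0$. A destabilizing subobject then has $0<c(Y)<c(X)$, so by induction on $c$ the function $m$ is bounded below on subobjects. Now take a maximal subobject with minimal $t$, and repeat.

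When the slopes are finite, subobjects satisfy $m\ge t_{\min}c$ and quotients satisfy $m\le t_{\max}c$. Moreover, $\Hom(X,Y)=0$ if $t_{\max}(X)<t_{\min}(Y)$. The function $-t-\frac12$ is the limit of the tilt slopes $\nu_{\alpha,0}$ as $\alpha\to0$. For $k\ge1$ the objects $\OO(k)$ and $\OO(-k)[1]$ are $\nu_{\alpha,0}$-stable for all $\alpha>0$ \cite[Proposition 7.4.1]{BMT}. Hence they are $t$-semistable, with $t=-\frac{k+1}2$ and $t=\frac{k-1}2$ respectively.

\begin{lem}\label{lem:van}
Let $X\in\cA$ and $k\in\{1,2,3\}$. If $\Hom(\OO(k),X)=0$ and $t_{\max}(X)<\frac{3-k}2$, then $\chi(X(-k))\le0$.
\end{lem}
\begin{proof}
The even cohomology groups of $X(-k)$ are $\Hom(\OO(k),X)$ and the dual of $\Hom(X,\OO(k-4)[1])$. Both vanish.
\end{proof}

\begin{lem}\label{lem:sub}
Let $E$ be slope-semistable of slope $\mu>0$. Every subobject $A\subset E$ in $\cA$ is a torsion-free sheaf whose slope factors have slopes in $(0,\mu]$. A slope factor of slope $\mu$ is a subsheaf of $E$. It therefore has $t\ge t(E)$ if $E$ is $2$-Gieseker-semistable.
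\end{lem}
\begin{proof}
The cohomology sequence shows that $A$ is a sheaf and that the kernel of $A\to E$ is torsion-free with $\mu_{\max}\le0$. This gives the first claim. If the first slope factor has slope $\mu$ and meets the kernel, then its image in $E$ has slope greater than $\mu$, which is impossible.
\end{proof}

For a primitive vector $(r_0,c_0)$ with $r_0>0$, put $\delta(X)=r_0c(X)-c_0r(X)$.

\begin{lem}\label{lem:ext}
Let $0\to F\to E\to G\to0$ be a non-split extension of slope-stable sheaves with $F$ reflexive, $\delta(F)=-1$ and $\delta(G)=1$. Then $E$ is slope-semistable. Each proper saturated subsheaf $E'\ne0$ of slope $\mu(E)$ is of one of two types.
\begin{enumerate}[label=(\Roman*)]
\item $E'$ injects into $G$. This requires $r(G)\ge r_0$.
\item $F'=E'\cap F$ is slope-stable, $\delta(F')=-1$, $r(F')<r(F)$, $r(E')=r(F')+r(G)$, and $m(E')\ge m(F')+m(G)$.
\end{enumerate}
\end{lem}
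\begin{proof}
Nonzero subsheaves of $F$ have $\delta\le-1$, so those with $\delta=-1$ are slope-stable. Subsheaves $G'\subset G$ have $\delta\le1$, with equality only if $\dim G/G'\le1$. In that case $m(G')\ge m(G)$. Also $\Ext^1(G/G',F)=0$ since $F$ is reflexive, so $G'$ does not lift to $E$. Apply these remarks to $E'\cap F$ and to the image of $E'$ in $G$.
\end{proof}

In our applications $F$ and $G$ have slopes in $[0,1]$. Then $\Ext^3(G,F)=0$, so a non-split extension exists as soon as $\chi(G,F)<0$.

\section{Preparation}\label{sec:prep}

A \emph{numerical character} is a nonempty finite multiset $K$ of nonnegative integers that is connected, meaning that its distinct values are consecutive. Raising a smallest entry by one preserves connectedness, and so does lowering a largest one. For any multiset write $\#K$ for the number of entries and $|K|$ for their sum. Put
\[
n(K)=\sum\tbinom{k+1}2,\quad\rho(K)=\sum\tbinom{k+3}2,\quad w(K)=\sum(k+1),\quad g(K)=\sum\tfrac{(k+1)(k+4)}2.
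\]
Then $\rho(K)=n(K)+2|K|+3\#K=g(K)+\#K$. Call $K$ \emph{almost strict} if its positive entries become distinct after deleting at most one of them.

\begin{lem}\label{lem:max}
Among numerical characters with $c$ entries and sum $m$, the only almost strict one is $K(c,m)$. It maximizes $n$ and $\rho$. Moreover, $K(c,m+1)$ arises from $K(c,m)$ by raising one entry.
\end{lem}
\begin{proof}
Assume $c\ge2$. An almost strict character with at most one zero has the form $\{a+1,\dots,a+c-1\}\cup\{a+f\}$, and its sum exceeds $\binom{c-1}2$. One with at least two zeros has positive entries $1,\dots,k$ with at most one repetition, and its sum is at most $\binom{c-1}2$. In both cases the sum determines it.

A character that is not almost strict has two surplus entries $1\le a\le b$. Replacing them by $a-1$ and $b+1$ increases $n$. For the last claim, raise the repeated positive entry if there is one, and a smallest entry otherwise.
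\end{proof}

In particular $\rho(c,m)$ is strictly increasing in $m$.

\begin{lem}\label{lem:merge}
If $x>0$ and $\rho(c_i,m_i)\ge xc_i$ for all $i$, then $\rho(\sum c_i,\sum m_i)\ge x\sum c_i$. The conclusion is strict if one hypothesis is.
\end{lem}
\begin{proof}
Let $\kappa\ge0$ be minimal with $\binom{\kappa+3}2\ge x$. Each $K(c_i,m_i)$ has an entry at least $\kappa$. If all its entries exceed $\kappa+1$, replace them all by $\kappa+1$. Each character now contains $\kappa$ or $\kappa+1$, so their union is connected. Apply Lemma \ref{lem:max}.
\end{proof}

\begin{lem}\label{lem:comb}
Let $r>2c>0$ and $\gamma=(r-c)/c$. Put $u(K)=\min(g(K),\gamma\#K)$. Let $K_i$ be numerical characters, and let $u_i\le u(K_i)$ be integers with $\sum u_i\le r-c-1$. Then
\[
\sum(w(K_i)-u_i)\ge M(r-1,c)+2c+1-r.
\]
\end{lem}
\begin{proof}
Adding copies of $\{0\}$ with $u_i=1$, we may assume $\sum u_i=r-c-1=c\gamma-1$. It suffices to find a numerical character with $c$ entries, $w\le\sum w(K_i)$ and $g\ge c\gamma-1$. Indeed, it has $\rho\ge r-1$, hence $w\ge M(r-1,c)+c$. Note that raising an entry $k$ increases $w$ by $1$ and $g$ by $k+3$.

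Let $\kappa\ge0$ be minimal with $g(\{\kappa\})\ge\gamma$. If all entries of some $K_i$ exceed $\kappa$, replace them by $\kappa$. Then merge characters whose union is connected, as long as possible. Neither step increases $\sum w$ or decreases $\sum u$. Let $U$ be the resulting character with the largest entries, and let $R$ be the union of the others. Then $\min U\le\kappa$, and the entries of $R$ are at most $\min U-2$.

Suppose $\#U\ge c$. Keep the $c$ largest entries of $U$, and let $b$ be their minimum. Every other entry of $U\cup R$ has $g\le(b+3)w$. Discard these entries and spend their total $w$ on repeatedly raising a smallest remaining entry. The result is as required.

Suppose $a=\#U<c$. Put $y=w(R)$ and fix $\eta=(\min U+2)/2$. Since $g(R)\le\eta y$,
\begin{equation}\label{eq:res}
u(U)+\eta y\ge c\gamma-1.
\end{equation}
As $\gamma>1$, this forces $y>0$. Hence $\kappa\ge\min U\ge2$. While $\max U\le\kappa-2$, raise a smallest entry of $U$ and lower $y$ by one. Throughout this process $u(U)=g(U)$, so \eqref{eq:res} persists and $y$ stays positive. We reach $\max U\ge\kappa-1$, still with $\min U\le\kappa$.

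Now $\gamma>\kappa(\kappa+3)/2\ge\kappa\eta+1$. So \eqref{eq:res} gives $\eta y\ge(c-a)(\gamma-1)\ge(c-a)\kappa\eta$. Append $c-a$ entries $\kappa-1$ to $U$, and then raise a smallest entry $y-(c-a)\kappa$ times. Each of the $y$ units added to $w$ adds at least $\eta$ to $g$, and \eqref{eq:res} finishes the proof.
\end{proof}

\section{Gruson--Peskine bounds in arbitrary rank}\label{sec:GP}

\begin{thm}\label{thm:GP}
If $X\in\cA$ is $t$-semistable of class $[r,c,m,n]$ with $c>0$ and $m\ge0$, then $n\le N(c,m)$. Consequently, every $X\in\cA$ with $t_{\min}(X)\ge0$ satisfies $n\le\binom{m+1}2$.
\end{thm}

Let $\cP\subset\cA$ consist of $0$ and the objects with $t_{\min}>0$.

\begin{lem}\label{lem:step}
Let $0\ne Q\in\cP$ and $\tau=t_{\max}(Q)$.
\begin{enumerate}
\item We have $Q(1)\in\cA$. If $Q$ is not a sheaf, then $t_{\min}(Q)\le(c(Q)-1)/2$.
\item Every quotient $Z$ of $Q(1)$ in $\cA$ satisfies $m(Z)+c(Z)\le m(Q)$. If $r(Z)\ge0$, then also $m(Z)\le(\tau-1)c(Z)$.
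\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose $\HH^{-1}(Q)\ne0$, and let $F$ be its first slope factor, of slope $-s$. Then $F[1]$ is a subobject of $Q$. The Bogomolov inequality gives $0<t_{\min}(Q)\le t(F[1])\le(s-1)/2$. So $s>1$, which shows $Q(1)\in\cA$. Finally $s\le c(F[1])\le c(Q)$.

(ii) Let $Y(1)$ be the kernel of $Q(1)\to Z$. Let $Y''$ be the largest torsion-free quotient of $\HH^0(Y)$ with $\mu_{\max}\le0$. Its slopes lie in $(-1,0]$, so $c(Y'')\le0\le m(Y'')$. The fibre $Y'$ of $Y\to Y''$ lies in $\cA$.

The cone $Z'$ of $Y'\to Q$ fits into a triangle $Y''\to Z'\to Z(-1)$. Thus $\HH^{-1}(Z')\subset\HH^{-1}(Z(-1))$, while $\HH^0(Z')$ is a quotient of $\HH^0(Q)$. Hence $0\to Y'\to Q\to Z'\to0$ is exact in $\cA$. We obtain
\[
m(Z)+c(Z)=m(Z(-1))\le m(Z')\le\min\{m(Q),\tau c(Z')\}.
\]
It remains to note that $c(Z')\le c(Z(-1))=c(Z)-r(Z)$.
\end{proof}

\begin{lem}\label{lem:part}
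Let $\lambda$ be an almost strict multiset of $\sigma\ge1$ positive integers. If $0\ne Q\in\cP$ satisfies $m(Q)\le|\lambda|$ and $t_{\max}(Q)\le|\lambda|/\sigma$, then $n(Q)\le n(\lambda)$.
\end{lem}
\begin{proof}
We use induction on $|\lambda|$. Subtract one from each entry of $\lambda$ and delete the zeros. The result $\lambda'$ is almost strict, say with $\sigma'$ entries. We have $n(\lambda)=|\lambda|+n(\lambda')$ and $|\lambda'|=|\lambda|-\sigma\ge\binom{\sigma-1}2$.

Write $0\to Y\to Q(1)\to Q_1\to0$ with $t_{\max}(Y)\le0$ and $Q_1\in\cP$. Since $\Hom(\OO(2),Y)\subset\Hom(\OO(1),Q)=0$, Lemma \ref{lem:van} gives $n(Y)\le0$. Therefore
\[
n(Q)=m(Q)+n(Q(1))\le|\lambda|+n(Q_1).
\]
If $Q_1=0$ we are done. Otherwise it suffices to check the hypotheses for $Q_1$ and $\lambda'$. Let $Z$ be the last $t$-factor of $Q_1$. According to whether $Z$ is a sheaf or not, Lemma \ref{lem:step} gives
\begin{equation}\label{eq:dich}
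t(Z)\le|\lambda'|/\sigma\qquad\text{or}\qquad t(Z)\le(c(Z)-1)/2.
\end{equation}

We claim $m(Q_1)\le|\lambda'|$. For $c(Q_1)\ge\sigma$ this follows from Lemma \ref{lem:step}(ii). For $c(Q_1)\le\sigma-1$ it follows from $m(Q_1)\le t(Z)c(Q_1)$, \eqref{eq:dich} and $\binom{\sigma-1}2\le|\lambda'|$. In particular $\sigma'\ge1$.

It remains to show $t(Z)\le|\lambda'|/\sigma'$. For $c(Z)\ge\sigma'$ use $m(Z)\le m(Q_1)$. For $c(Z)<\sigma'$ use \eqref{eq:dich} together with $\sigma'\le\sigma$ and $|\lambda'|\ge\binom{\sigma'}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
For $m=0$ apply Lemma \ref{lem:van}. For $m>0$ apply Lemma \ref{lem:part} to the positive entries of $K(c,m)$. The last claim follows by summing over the $t$-factors, because $\binom{k+1}2$ is superadditive.
\end{proof}

\section{Bounds on the second and third Chern character}\label{sec:upper}

The following inequality strengthens \cite[Theorem 1.1]{Kos} over $\mathbb C$.

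\begin{prop}\label{prop:D}
A slope-semistable sheaf with $0\le c\le r$ satisfies $w\ge\min(c,r-c)$, that is, $m\ge\min(0,r-2c)$.
\end{prop}
\begin{proof}
For $c\in\{0,r\}$ this is the Bogomolov inequality. Let $E$ be a counterexample with $w>0$ minimal. We may take $E$ reflexive. Write $0\to A\to E\to Q\to0$ in $\cA$ with $t_{\max}(A)<0\le t_{\min}(Q)$.

Suppose $Q\ne0$. Then $w(Q)\ge c(Q)>0$, so the slope factors of $A$ have smaller $w$ than $E$ and satisfy the proposition. By Lemma \ref{lem:sub}, $w(A)\ge c(A)\min(1,\frac{r-c}c)$. Adding $w(Q)\ge c(Q)$ contradicts the choice of $E$.

So $Q=0$, and Lemma \ref{lem:van} gives $\chi(E(-3))\le0$. The sheaf $E^*$ is also a minimal counterexample, so $\chi(E^\vee(-2))\le0$. By \eqref{eq:dual}, $\chi(E(-2))\ge0$. Hence $w=\chi(E(-3))-\chi(E(-2))\le0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:Aup}
The formula of Theorem \ref{thm:A}(i) is an upper bound for $n_+$ whenever $0<2c\le r$. The formulas of Theorem \ref{thm:A}(ii) are upper bounds whenever $r<2c<2r$.
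\end{prop}
\begin{proof}
Let $E$ be $2$-Gieseker-semistable of class $[r,c,m,n]$. If $2c\le r$, then $t_{\min}(E)\ge0$ by Lemma \ref{lem:sub} and Proposition \ref{prop:D}. So Theorem \ref{thm:GP} applies.

Let $2c>r$. The same two results show that every subobject $A\ne0$ of $E$ satisfies
\begin{equation}\label{eq:sub}
m(A)\ge-\tfrac pc\,c(A)\ge-p.
\end{equation}
Equality in the first inequality forces $A$ to be slope-semistable of slope $c/r$, and then $m=-p$ by Lemma \ref{lem:sub}.

Take $A$ with $t_{\max}(A)<0\le t_{\min}(E/A)$, and put $j=-m(A)\ge\max(0,-m)$. Lemma \ref{lem:van} gives $n(A)\le-w(A)$. Together with Theorem \ref{thm:GP} this yields
\[
n\le\tbinom{m+j+1}2-w(A).
\]
The first inequality in \eqref{eq:sub} is equivalent to $w(A)\ge jq/p$. If $m=-p$, then $j=p$ and $n\le-q$. If $m>-p$, then $j\le p-1$ and $w(A)\ge\psi(j)$. The consecutive differences of $\psi$ take only the values $\lfloor q/p\rfloor$ and $\lfloor q/p\rfloor+1$. So $\binom{m+j+1}2-\psi(j)$ is convex in $j$ and is largest at an endpoint.
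\end{proof}

\begin{thm}\label{thm:up}
Let $r\ge2c>0$.
\begin{enumerate}
\item A slope-semistable sheaf of class $[r,c,m,n]$ satisfies $r\le\rho(c,m)$.
\item If it is $2$-Gieseker-semistable, then $n\le N^+(r,c,m)$.
\item If $r>2c$ and $E$ is $2$-Gieseker-semistable with $\ch_{\le2}(E)=(r,-c,-m-\frac c2)$, then $\chi(E)\le\binom{m-M(r-1,c)-1}2$.
\end{enumerate}
\end{thm}
\begin{proof}
In all parts $m\ge0$ by Proposition \ref{prop:D}. We use induction on $m+c$, and assume (i) for all sheaves with $w<m+c$.

\emph{Proof of (ii).} Let $E$ be the sheaf. Its $t$-factors have $t\ge0$. To a factor with invariants $(c_i,m_i)$ attach $K(c_i,m_i)$. Whenever two consecutive characters have connected union, combine the two steps of the filtration and attach $K(c_i+c_{i+1},m_i+m_{i+1})$. The means of the characters remain strictly increasing. So we end with $K_1,\dots,K_s$ satisfying $\max K_i+2\le\min K_{i+1}$. By Theorem \ref{thm:GP} and Lemma \ref{lem:max}, $n\le\sum n(K_i)$.

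Suppose $s\ge2$, and let $A\subset E$ be the first step. Then $w(A)<w(E)$, so (i) holds for the slope factors of $A$. Since $t(A)<t(E)$, one of them has slope less than $c/r$ by Lemma \ref{lem:sub}. Lemma \ref{lem:merge} gives $\rho(K_1)>\frac rc\#K_1$. Thus $b=\max K_1$ satisfies $\binom{b+3}2>\frac rc$.

Single out one largest entry of $\bigcup K_i$. Moving a unit to it from another entry increases $n$. Use such moves to lower all other entries of $K_2,\dots,K_s$ to $b$. The $c-1$ smaller entries now form a numerical character $K'$ with $\rho(K')>(c-1)r/c$. Hence $|K'|\ge M'$, and the character $K'\cup\{b\}$ shows
\begin{equation}\label{eq:gap}
s\ge2\ \Longrightarrow\ \rho(c,m)>r.
\end{equation}
Keep moving units from a largest entry of $K'$ until $|K'|=M'$. This proves
\begin{equation}\label{eq:second}
n\le N(c-1,M')+\tbinom{m-M'+1}2,
\end{equation}
and also $m-M'\ge M'/(c-1)$. If $m-M'\le\kappa'+1$, then $K(c-1,M')\cup\{m-M'\}$ is connected, so the right side of \eqref{eq:second} is at most $N(c,m)$. In either case $n\le N^+$.

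Suppose $s=1$, so that $n\le N(c,m)$. If $m>M'+\kappa'+1$, recall from Lemma \ref{lem:max} that $K(c,m)$ arises by raising entries of $K(c-1,M')\cup\{\kappa'+1\}$. So its $c-1$ smallest entries have sum at least $M'$, and the same moves give \eqref{eq:second}.

\emph{Proof of (iii).} Write $0\to A\to E(1)\to Q\to0$ with $t_{\max}(A)\le0$ and $Q\in\cP$. Since $H^0(E)=0$, Lemma \ref{lem:van} and Theorem \ref{thm:GP} give
\begin{equation}\label{eq:chiQ}
\chi(E)\le\chi(Q(-1))\le\tbinom{m(Q)}2,\qquad m(Q)=m+2c-r-m(A).
\end{equation}
We may assume $Q\ne0$. Then $c(A)\le r-c-1$ and $w(A)<m+c$.

Slope factors of $A$ of slope less than $\frac12$ have $m\ge0$. Let $A_i$ be the other slope factors. Put $u_i=c(A_i)$, $c_i=c(A_i^*)$ and $K_i=K(c_i,w(A_i)-c_i)$. Part (i) for $A_i^*$ gives $u_i\le g(K_i)$, and Lemma \ref{lem:sub} gives $u_i\le c_i(r-c)/c$. By Lemma \ref{lem:comb},
\[
m(A)\ge\sum(w(K_i)-u_i)\ge M(r-1,c)+2c+1-r.
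\]
Substituting into \eqref{eq:chiQ} proves (iii).

\emph{Proof of (i).} By Lemma \ref{lem:merge} and induction, we may assume that the sheaf $E$ is slope-stable and reflexive. Suppose $r>\rho(c,m)$. Then $r>3c$, and \eqref{eq:gap} shows $n\le N(c,m)$. Hence $\chi(E(-4))\le\rho(c,m)-r<0$, so $\chi(E^\vee)>0$ by \eqref{eq:dual}. But $M(r-1,c)\ge m$, so (iii) gives $\chi(E^\vee)\le0$.
\end{proof}

\begin{prop}\label{prop:zero}
Let $r\ge2$ and $m\ge1$. A $2$-Gieseker-semistable sheaf $E$ with $\ch_{\le2}(E)=(r,0,-m)$ satisfies $\chi(E)\le\binom{m-M(r,1)-2}2$.
\end{prop}
\begin{proof}
Again $H^0(E)=0$, so \eqref{eq:chiQ} holds with $c=0$. Assume $Q\ne0$. Let $G(x)=\binom{x+2}2-1$, a superadditive function with $G(x)\ge x$. Each slope factor of $A$ of slope less than one has $c\le G(w)$. For slope at most $\frac12$ this follows from Proposition \ref{prop:D}, and otherwise from Theorem \ref{thm:up}(i) for the twisted dual.

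Let $u_0$ and $w_0$ be the values of $c$ and $w$ on the slope factor of slope one, both zero if there is none. Put $y=w(A)-w_0+r-1-c(A)$. Then $G(y)\ge r-1-u_0$ and $1\le m(Q)=m-w_0-y-1$. Lemma \ref{lem:sub} gives $w_0r\ge u_0m$. Therefore
\[
w_0\tbinom{y+2}2\ge w_0(r-u_0)\ge u_0(m-w_0)\ge u_0(y+2).
\]
So $u_0\le w_0(y+1)/2\le G(y+w_0)-G(y)$, and $G(y+w_0)\ge r-1$. This means $y+w_0\ge M(r,1)+1$, that is, $m(Q)\le m-M(r,1)-2$.
\end{proof}

\section{Slopes near one half}\label{sec:A}

A primitive vector $v=(r,c)$ with $0<c<r$ is the sum of its Farey parents $v^-$ and $v^+$, where $\mu(v^-)<\mu(v)<\mu(v^+)$. Let $\cS$ consist of $(1,0)$, $(1,1)$ and all such $v$ with $\mu(v^+)>\varphi$. The right parent of either parent of $v$, when defined, has slope at least $\mu(v^+)$. So $\cS$ is closed under taking parents.

Write $v^*=(r,r-c)$. For $\frac12<\mu(v)<1$ define $p$, $q$ and $\psi_v$ as in Theorem \ref{thm:A}, and put $\psi_v(p)=q$. For any $v$ put $\psi_v(0)=0$. If $\mu(v)<1$ and $v^*\in\cS$, then $\mu(v)\le\frac23$, because $\mu(v)>\frac23$ would force $\mu(v^-)\ge\frac23>1-\varphi$.

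We split vectors as $v=v_1+v_2$ with $\delta(v_1)=-1$ and $\delta(v_2)=1$, where $\delta$ belongs to the primitive vector in the direction of $v$. Assume $v_1$ and $v_2$ have slopes in $(\frac12,1)$. For $0<j<p$ set $j_1=\min(j,p_1)$ and $j_2=j-j_1$. Then
\begin{equation}\label{eq:psi}
\psi_v(j)=\psi_{v_1}(j_1)+\psi_{v_2}(j_2).
\end{equation}
Indeed, use the unimodular coordinates $(q,p)$. The left side is the least integer $x$ with $\delta(x,j)\le-1$. Since $\psi_{v_i}(j_i)=\lceil j_iq_i/p_i\rceil$, the right side is the least integer $x$ with $(x,j)$ on or to the right of the broken line through $0$, $v_1$, $v$. The two agree because $-1\le\delta<0$ on the interior of that line. For $j=0$ we set $j_1=j_2=0$, whatever the slopes.

For $k\ge0$ let $\xi(v,j,k)$ be the class $[r,c,k-j,\binom{k+1}2-\psi_v(j)]$.

\begin{lem}\label{lem:chi}
Let $v_1$, $v_2$ have slopes $0\le\mu_1<\mu_2\le1$. Then $\chi(\xi(v_2,j_2,k),\xi(v_1,j_1,0))<0$ in each of the following cases.
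\begin{enumerate}
\item $j_1=j_2=0$ and $\mu_2>\varphi$.
\item $j_2=0<j_1\le p_1$ and $\mu_1\le\frac23$.
\item $j_1=p_1>0$, $0\le j_2\le p_2$ and $\mu_1<1-\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B(x,y)=1+y-3x-2xy$. For $x>\varphi$ it is negative at $y=0$ and at $y=x$, hence for $0\le y\le x$. The pairing \eqref{eq:euler} decreases in $m$ and $n$. So in case (i) it is at most $r_1r_2B(\mu_2,\mu_1)$. In case (ii) we have $\psi_{v_1}(j_1)\ge j_1$, so it is at most
\[
r_1r_2B(\mu_2,\mu_1)+p_1(r_2-c_2)=r_1r_2(3\mu_1-2\mu_2-4\mu_1\mu_2)<0.
\]
In case (iii) it is at most its value at $j_2=p_2$ and $k=0$, which is $r_1r_2B(1-\mu_1,1-\mu_2)$.
\end{proof}

\begin{prop}\label{prop:prim}
Let $v$ be primitive with $c>0$, and let $k\ge0$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $j=0$ and $v\in\cS$.
\item $\frac12<\mu(v)<1$, $v^*\in\cS$ and $0<j\le p$, where $k=0$ if $j=p$.
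\end{enumerate}
Then there is a slope-stable sheaf $X(v,j,k)$ of class $\xi(v,j,k)$ all of whose subobjects in $\cA$ have $m\ge-j$. If $k=0$ and $r\ge2$, it can be chosen reflexive.
\end{prop}
\begin{proof}
We treat (a) and then (b), each by induction on $r$. For $v=(1,1)$ take $\II_C(1)$, where $C$ is a plane curve of degree $k+1$. Its nonzero subobjects have $c=1$, hence $m\ge k$. By convention let $X((1,0),0,0)=\OO$.

In case (a), Lemma \ref{lem:chi}(i) gives a non-split extension of $X(v^+,0,k)$ by $X(v^-,0,0)$. It is slope-stable by Lemma \ref{lem:ext}. The bound on subobjects passes to extensions in $\cA$. If $v^-=(1,0)$, it follows instead from Lemma \ref{lem:sub} and Proposition \ref{prop:D}.

For $k=0$ the extension is inductively the cokernel of an injection $\OO(-1)^{\oplus c}\to\OO^{\oplus(r+c)}$. Since slope stability is open, we may replace it by a general such cokernel. This is reflexive for $r=2$ and locally free for $r\ge3$. It is a subobject of $\OO(-1)^{\oplus c}[1]$, so its subobjects have $m\ge0$.

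In case (b) with $j=p$, take the vector bundle $X(v^*,0,0)^*$ and use \eqref{eq:sub}. If $0<j<p$, then $q\ge p\ge2$, so both parents have slopes in $(\frac12,\frac23]$. Also $\mu(v^-)<1-\varphi$. By Lemma \ref{lem:chi}(ii) or (iii), there is a non-split extension of $X(v^+,j_2,k)$ by $X(v^-,j_1,0)$. It is slope-stable by Lemma \ref{lem:ext} and has the right class by \eqref{eq:psi}. The two remaining properties pass to extensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The bounds are Propositions \ref{prop:D} and \ref{prop:Aup}. It remains to realize $\xi(v,j,k)$ by a $2$-Gieseker-semistable sheaf in three cases: $j=0$, $j=p-1$, and $k=0$. For primitive $v$ this is Proposition \ref{prop:prim}. So let $v=av_0$ with $v_0$ primitive and $a\ge2$. For $j=p$ take $X(v_0,p_0,0)^{\oplus a}$. Otherwise put
\[
v_1=v_0^-+iv_0,\qquad v_2=v_0^++(a-1-i)v_0.
\]
Here $i=a-1$ if $j\in\{0,p-1\}$. In the remaining case $k=0$, let $i\in[0,a-1]$ be minimal with $p_1\ge j-j/a$, or $i=a-1$ if there is no such value.

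Each of $v_1$ and $v_2$ is either a parent of $v_0$ or has $v_0$ as a parent. It follows that $v_1,v_2,v_1^*,v_2^*\in\cS$. By Lemma \ref{lem:chi} there is a non-split extension $E$ of $G=X(v_2,j_2,k)$ by $F=X(v_1,j_1,0)$. It has class $\xi(v,j,k)$ and is slope-semistable. We check the two types of subsheaves $E'$ from Lemma \ref{lem:ext}.

Type (I) requires $i<a-1$. Then $k=0$ and $j_2\le j/a$. The sheaf $E'$ is a subobject of $G$, so $m(E')\ge-j_2\ge m(E)/a$. As $m(E)\le0$ and $r(E')\ge r_0$, it does not destabilize $E$.

Type (II) requires $i\ge1$. Write $r(E/E')=hr_0$. We know $m(E/E')\le m(F)-m(F')$ and must show $m(E/E')\le h\,m(E)/a$. If $j=0$, then $m(F)=0\le m(F')$ and $m(E)\ge0$, which suffices. If $j>0$, then $F'$ has slope at least $\frac12$, and Proposition \ref{prop:D} gives
\[
m(E/E')\le p_1-j_1-hp_0.
\]
For $j=p-1$ we have $j_1=p_1$ and $m(E)\ge-ap_0$, which suffices. Otherwise the minimality of $i$ gives $p_1-j_1\le p_0-j/a\le h(p_0-j/a)$. So $m(E/E')\le-hj/a=h\,m(E)/a$.
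\end{proof}

\section{Large rank}\label{sec:B}

\begin{lem}\label{lem:rank}
If $P\subset\OO^{\oplus s}$ is saturated of degree $-a$ and $H^0(P)=0$, then $r(P)\le\binom{a+3}3-1$.
\end{lem}
\begin{proof}
Let $b=r(P)\ge1$. Then $s>b$, and $P$ is a subbundle outside codimension two. The same holds after a general projection $\OO^{\oplus s}\to\OO^{\oplus(b+1)}$. Since $P$ is reflexive, $\OO^{\oplus(b+1)}/P$ is torsion-free. It has rank one and degree $a$, so it embeds in $\OO(a)$. Now $H^0(P)=0$ gives $b+1\le h^0(\OO(a))$.
\end{proof}

\begin{lem}\label{lem:ker}
Let $L_i$ be torsion-free sheaves of rank one on distinct integral surfaces of degrees $c_i$. Put $c=\sum c_i$ and $c_I=\sum_{i\in I}c_i$. Let $W\subset\bigoplus H^0(L_i)$ have dimension $r$, where $6r>c(c^2+4c+6)$. Assume that
\[
\dim\Big(W\cap\bigoplus_{i\in I}H^0(L_i)\Big)<\frac rc\,c_I
\]
for each nonempty proper subset $I$ of indices. Then the kernel of $W\otimes\OO\to\bigoplus L_i$ is slope-stable of degree $-c$.
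\end{lem}
\begin{proof}
The space $W$ maps nontrivially to each $H^0(L_i)$, which gives the degree. A proper nonzero saturated subsheaf of the kernel is its intersection with a saturated $P\subset W\otimes\OO$, say of degree $-a\le0$. The intersection has degree $-a-c_I$, where $I$ is the set of $i$ with $P\to L_i$ nonzero. We must show $r(P)<\frac rc(a+c_I)$, and may assume $a+c_I<c$.

By hypothesis $h^0(P)\le\frac rcc_I$, strictly if $I\ne\emptyset$. Lemma \ref{lem:rank} for $P/(H^0(P)\otimes\OO)$ gives
\[
r(P)-h^0(P)\le\tfrac a6(a^2+6a+11)\le\tfrac a6(c^2+4c+6)\le\tfrac rc\,a,
\]
strictly if $a>0$. Add the two inequalities. Since $P\ne0$, at least one of them is strict.
\end{proof}

Let $S$ be the Fermat surface of degree $c$, and let $H=\ell_1+\dots+\ell_c$ be a plane section consisting of lines. For $m=\binom c2+ac+f\ge\binom{c-1}2$ put $C_f=\ell_1+\dots+\ell_f$ and
\[
G_{c,m}=\OO_S(-aH-C_f),\qquad L_{c,m}=\mathcal{E}xt^1(G_{c,m},\OO)=\OO_S((a+c)H+C_f).
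\]
In the Grothendieck group $\OO_S=\sum_{i=0}^{c-1}\OO_V(-i)$ and $\OO_{C_f}=\OO_V-\OO_V(-f)$. Hence $G_{c,m}$ has class $[0,c,m,N(c,m)]$.

The sheaf $L_{c,m}$ is the twist by $a+c+1\ge c$ of the ideal in $S$ of the plane curve $H-C_f$. So it is globally generated and has $H^1=0$. By Serre duality it has $H^2=0$, and therefore $h^0(L_{c,m})=\chi(G_{c,m}(-4))=\rho(c,m)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The bounds are Theorem \ref{thm:up} and Proposition \ref{prop:zero}. We construct sheaves attaining them. In case (i) the hypotheses imply $r>\binom{c+2}3+2=\rho(c,\binom{c-1}2)$. So $M(r,c)>\binom{c-1}2$.

\emph{Degree $c$.} Let $m\ge M(r,c)$. If $c=1$ or $m\le M'+\kappa'+1$, let $G=G_{c,m}$. Otherwise let $G=G_{c-1,M'}\oplus\OO_V(M'-m)$ for a general plane $V$. The first summand is defined because $(\lfloor(c-1)r/c\rfloor+1,c-1)$ also satisfies the hypotheses. The two summands of $\Ext^1(G,\OO)$ then have dimensions
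\[
\rho(c-1,M')>\tfrac{(c-1)r}c\qquad\text{and}\qquad\tbinom{m-M'+3}2>\tbinom{\kappa'+3}2>\tfrac rc.
\]
In both cases a general $r$-dimensional subspace $W\subset\Ext^1(G,\OO)=H^0(\mathcal{E}xt^1(G,\OO))$ satisfies Lemma \ref{lem:ker}. It defines an extension
\[
0\to W^\vee\otimes\OO\to E\to G\to0,
\]
and $E^\vee$ is the kernel in that lemma. As $c(E^\vee)=-c(E)$, the torsion of $E$ has dimension at most one. It embeds in the pure sheaf $G$, so it vanishes. Thus $E$ is slope-stable of class $[r,c,m,N^+(r,c,m)]$.

\emph{Degree $-c$.} Let $M=M(r,c)$. Then $L_{c,M}/L_{c,M-1}\cong\OO_\ell(b)$ for a line $\ell$, where $b+1=\rho(c,M)-\rho(c,M-1)$. Choose inclusions $\OO_\ell\subset\OO_\ell(1)\subset\dots\subset\OO_\ell(b)$. Let $L^i\subset L_{c,M}$ be the preimage of $\OO_\ell(i)$, and let $L^{-1}=L_{c,M-1}$. Each $L^i$ is globally generated and has no higher cohomology. So the kernel $P^i$ of its evaluation map has $\chi(P^i)=0$.

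Take $i=r-\rho(c,M-1)-1\in[0,b]$. By Lemma \ref{lem:ker}, $P^i$ is slope-stable with $\ch_{\le2}=(r,-c,-M-\frac c2)$. This settles $m=M$. The snake lemma gives $P^i/P^{i-1}\cong\II_Y$, where $Y$ is a point if $i>0$ and $Y=\ell$ if $i=0$. In these two cases $M(r-1,c)$ equals $M$ and $M-1$ respectively.

For $m>M$ choose a plane curve $C\supset Y$ of degree $m-M(r-1,c)$. The preimage of $\II_C$ in $P^i$ is slope-stable. It has $\ch_2=-m-\frac c2$ and Euler characteristic $\chi(\II_C)=\binom{\deg C-1}2$, as required.

\emph{Degree zero.} Let $L$ be a line bundle on a smooth connected curve $C$ of degree $m$, and let $W\subset H^0(L)$ have dimension $r$. The kernel $E$ of $W\otimes\OO\to L$ has $\chi(E)\ge r-\chi(L)$. Its saturated subsheaves of slope zero come from subspaces of $W$, and all have $\ch_2=-m$. So $E$ is $2$-Gieseker-semistable.

A rational curve with $\deg L=r-1$ gives $\chi(E)=0$ for every $m\ge1$. For $m\ge M+2$, where $M=M(r,1)$, take a plane curve and $L=\OO_C(M+1)(-Z)$ with $Z$ effective of degree $\binom{M+3}2-r$. Then $\chi(E)\ge h^1(\OO_C(M+1))=\binom{m-M-2}2$.
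\end{proof}

\section{Special cases}\label{sec:C}

This section proves Theorem \ref{thm:C}. The right parent of $(11,4)$ has slope $\frac38>\varphi$, so $(11,4)\in\cS$. Hence Propositions \ref{prop:D}, \ref{prop:Aup} and \ref{prop:prim} settle $(11,4)$ and $(11,7)$. For the table we use the following case of Theorem \ref{thm:up}(i):
\begin{equation}\label{eq:third}
\text{a slope-semistable sheaf with $0<\mu<\tfrac13$ has $m\ge1$.}
\end{equation}

\subsection{Upper bounds}

\emph{The function $n_+$.} Let $E$ be $2$-Gieseker-semistable with $(r,c)$ in the table. If $m=0$, then $n\le0$ by Proposition \ref{prop:Aup}. Let $m\ge1$. By Lemma \ref{lem:sub} and \eqref{eq:third}, the first $t$-factor of $E$ has $m\ge1$, and hence so do all the others. In particular $E$ is $t$-semistable if $m=1$. If moreover $c\ge3$, Lemma \ref{lem:van} gives $n\le0$.

For $c\le3$ we have $M'=\kappa'=1$, and Theorem \ref{thm:up}(ii) reads $n\le\binom m2+1$.

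Let $c=4$ and $m\ge2$. Let $K$ be the union of the $K(c_i,m_i)$ over the $t$-factors, so that $n\le n(K)$. It has at least two positive entries. If $\max K\le m-2$, then $n(K)\le\binom m2$. Otherwise $K=\{0,0,1,m-1\}$, which gives $n\le2$ for $m=2$. For $m\ge3$ there are two possibilities. If $E$ is $t$-semistable, then $m=3$ and $t=\frac34$, so $n\le3$ by Lemma \ref{lem:van}. If not, the characters are $\{0,0,1\}$ and $\{m-1\}$. The first factor has $n\le0$ by Lemma \ref{lem:van}, so $n\le\binom m2$.

\emph{The function $m_0$.} Theorem \ref{thm:up}(i) gives all the lower bounds except $m_0(12,3)\ge2$. Suppose $E$ is slope-semistable with $(r,c,m)=(12,3,1)$. By \eqref{eq:third} it is slope-stable and may be taken reflexive. Then $n\le0$, so $\chi(E^\vee)\ge1$ by \eqref{eq:dual}. This contradicts Theorem \ref{thm:up}(iii).

\emph{The function $n_-$.} For $r=3c$ apply Proposition \ref{prop:Aup} to $E(1)$, for which $p=q=c$. For $m=0$ it gives $\chi(E)\le0$. For $m\ge1$ the endpoint $j=p-1$ gives $\binom{m-1}2-1$. The other endpoint gives $-1$ if $m<c$ and $\binom{m-c}2$ if $m\ge c$. It is the larger one only for $c=m=2$.

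Theorem \ref{thm:up}(iii) covers the other pairs except $(13,3)$. For that pair it suffices, by \eqref{eq:chiQ}, to show $m(A)=w(A)-c(A)\ge-4$ when $c(A)\le9$. This is clear if $w(A)\ge5$. If $w(A)\le4$, it is enough to show $c(A_i)\le2w(A_i)$ for each slope factor $A_i$.

For $\mu(A_i)\le\frac23$ this is Proposition \ref{prop:D}. Otherwise $A_i^*$ has slope $c_i/r_i\in[\frac3{13},\frac13)$, and \eqref{eq:third} gives $c_i+1\le w(A_i)\le4$. If $c_i\le2$, the bound on the slope gives $r_i\le3c_i+2$. If $c_i=3$, then $m(A_i^*)=1$, and the bounds on $m_0$ give $r_i\le11$. In both cases $c(A_i)=r_i-c_i\le2c_i+2\le2w(A_i)$.

\subsection{Constructions}

Let $T$ be the tangent bundle twisted by $\OO(-1)$. For $m=0$ take $T^{\oplus c}$ and its dual.

\emph{Sheaves with $m=1$.} Fix a line $\ell$. We have $\dim\Hom(T,\OO_\ell)=2$ and $\dim\Hom(T,\OO_\ell(1))=5$. Let $P_2$ be the kernel of a general map $T^{\oplus2}\to\OO_\ell$. For $c=3,4$ let $P_c$ be the kernel of a general map $T^{\oplus c}\to\OO_\ell(1)$. Their classes are $[6,2,1,1]$ and $[3c,c,1,0]$. The saturated subsheaves of $T^{\oplus c}$ of slope $\frac13$ are direct summands, and the map is nonzero on each of them. So subsheaves of $P_c$ of slope $\frac13$ have $m\ge1$, and $P_c$ is $2$-Gieseker-semistable.

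For $c=3,4$ we have $\chi(P_c,\OO)=-2$. Taking $s\in\{1,2\}$ independent classes in $\Ext^1(P_c,\OO)$ gives
\[
0\to\OO^{\oplus s}\to E\to P_c\to0\qquad\text{with }\Hom(E,\OO)=0.
\]
The slopes of $E$ lie in $[0,\frac13]$. Suppose its last slope factor has slope zero. The image of $\OO^{\oplus s}$ in this factor is a trivial bundle. The cokernel is a quotient of $P_c$ of degree zero, so it has codimension at least two. Then the factor is trivial, contradicting $\Hom(E,\OO)=0$.

If $E$ is not slope-semistable, then \eqref{eq:third} and Proposition \ref{prop:D} force its first slope factor to have $m=0$ and slope $\frac13$. This factor injects into $P_c$, a contradiction. We obtain slope-stable sheaves of classes $[10,3,1,0]$, $[11,3,1,0]$ and $[13,4,1,0]$.

A slope-stable sheaf with maximal $\ch_2$ and maximal $\ch_3$ is reflexive, since its double dual is slope-stable too. So by \eqref{eq:dual}, the dual of the second of these sheaves realizes $n_-(11,3,1)=0$.

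\emph{Slope $-\frac13$.} For $c=2,3,4$ we have $(3c-1,c)\in\cS$. So the case $j=p-1$ of the proof of Theorem \ref{thm:A} applies to $v=c\cdot(3,2)$, with $v_1=(3c-1,2c-1)$, $v_2=(1,1)$ and Lemma \ref{lem:chi}(ii). It realizes $\binom{m-1}2-1$ for all $m\ge1$. The value $n_-(6,2,2)=0$ is realized by $X((3,2),0,0)(-1)^{\oplus2}$.

\emph{The remaining values.} The sheaf $P_2^{\oplus2}$ realizes $n_+(12,4,2)=2$. Everything else comes from non-split extensions $0\to F\to E\to G\to0$ with the data below. The right half realizes $n_-$ after twisting by $\OO(-1)$.
\[
\begin{array}{c|c|c||c|c|c}
F&G_0&\chi(G_0,F)&F&G_0&\chi(G_0,F)\\\hline
{[4,1,1,1]}&[2,1,1,1]&-18&[3,2,-1,-1]&[7,5,-2,-2]&-6\\
{[7,2,1,1]}&[2,1,1,1]&-31&[7,5,-2,-2]&[4,3,-1,-1]&-17\\
{[7,2,1,1]}&[3,1,1,1]&-23&[11,8,-4,-4]&[1,1,0,0]&-30\\
{[8,2,1,1]}&[3,1,1,1]&-26&[4,3,-1,-1]&[9,7,-4,-4]&-1\\
{[9,2,1,1]}&[3,1,1,1]&-29&[3,2,-1,-1]&[10,7,-3,-3]&-5\\
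{[9,2,1,1]}&[4,1,1,1]&-19&&&\\
{[10,3,1,0]}&[2,1,1,1]&-46&&&\\
{[10,3,1,0]}&[3,1,0,0]&-2&&&\\
{[10,3,2,2]}&[3,1,0,0]&-1&&&
\end{array}
\]
Here $G$ is slope-stable with the rank and degree of $G_0$, with any $m(G)\ge m(G_0)$, and with maximal $n(G)$. These sheaves were constructed in Sections \ref{sec:A} and \ref{sec:B}, except those of rank ten, which come from the first row on the right. In all cases $n(G)\ge n(G_0)$, so $\chi(G,F)\le\chi(G_0,F)<0$.

Each $F$ is slope-stable. It is reflexive by maximality, except in the last row on the left. There we take $F$ from the third row, using as quotient the extension of $\OO_V(-1)$ by $\OO^{\oplus3}$ given by three conics without common zero. This quotient is locally free, and it is slope-stable by Lemma \ref{lem:ker}. So $F$ is reflexive in this row as well.

We check that $E$ is semistable. For $(r,c)=(11,3)$ we have $\delta(F)=-2$ and $\delta(G)=2$. Every nonzero subsheaf of $F$ of smaller rank has $\delta\le-3$. Every nonzero $G'\subset G$ has $\delta\le-3$ unless $\dim G/G'\le1$. The proof of Lemma \ref{lem:ext} then shows that $E$ is slope-stable. In all other rows Lemma \ref{lem:ext} applies directly. It gives slope stability for coprime $(r,c)$. In the four other rows $r(G)<r_0$, so only type (II) occurs. Put $k=m(G)$ and $r(E')=hr_0$.

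For $(6,2)$, $(9,3)$, $(12,3)$ and $(12,4)$ we have $k\ge1$ and $m(E)=k+1$. If $h=1$, then $m(E')\ge k\ge m(E)/c$. If $h\ge2$, then $m(F')\ge1$ by \eqref{eq:third}, so $m(E')\ge m(E)$.

One non-coprime row remains on the right, namely $(12,9)$. Again only type (II) occurs, with $k\ge0$ and $m(E)=k-4$. The sheaf $F'$ has rank and degree $(3,2)$ if $h=1$, and $(7,5)$ if $h=2$. Proposition \ref{prop:D}, and \eqref{eq:third} applied to $F'^*$, give $m(F')\ge-h$. Hence $m(E')\ge k-h\ge h\,m(E)/3$.

Thus $E$ is $2$-Gieseker-semistable in every row. Adding the classes of $F$ and $G$ gives the remaining entries of Theorem \ref{thm:C}. \qed

\begin{thebibliography}{BMT14}

\bibitem[BMT14]{BMT} A.~Bayer, E.~Macr\`i, and Y.~Toda. Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities. \emph{J. Algebraic Geom.}, 23(1):117--163, 2014.

\bibitem[CH16]{CH} I.~Coskun and J.~Huizenga. The ample cone of moduli spaces of sheaves on the plane. \emph{Algebr. Geom.}, 3(1):106--136, 2016.

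\bibitem[CHS22]{CHS} I.~Coskun, J.~Huizenga, and G.~Smith. Stability and cohomology of kernel bundles on $\P^n$. arXiv:2204.10247.

\bibitem[DLP85]{DLP} J.-M. Dr\'ezet and J.~Le~Potier. Fibr\'es stables et fibr\'es exceptionnels sur $\P_2$. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 18(2):193--243, 1985.

\bibitem[GL26]{GL} T.~Goller and Y.~Lin. Extensions and Segre stratifications over algebraic surfaces. arXiv:2609.13684.

\bibitem[GP78]{GP} L.~Gruson and C.~Peskine. Genre des courbes de l'espace projectif. In \emph{Algebraic geometry (Troms\o, 1977)}, Lecture Notes in Math. 687, pages 31--59. Springer, 1978.

\bibitem[Kos20]{Kos} N.~Koseki. On the Bogomolov--Gieseker inequality for hypersurfaces in the projective spaces. arXiv:2008.09799.

\bibitem[Li19a]{Li19a} C.~Li. Stability conditions on Fano threefolds of Picard number 1. \emph{J. Eur. Math. Soc.}, 21(3):709--726, 2019.

\bibitem[Li19b]{Li19b} C.~Li. On stability conditions for the quintic threefold. \emph{Invent. Math.}, 218(1):301--340, 2019.

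\bibitem[MR87]{MR} R.~M. Mir\'o-Roig. Chern classes of rank 3 stable reflexive sheaves. \emph{Math. Ann.}, 276(2):291--302, 1987.

\bibitem[MS20]{MS} E.~Macr\`i and B.~Schmidt. Derived categories and the genus of space curves. \emph{Algebr. Geom.}, 7(2):153--191, 2020.

\bibitem[OS85]{OS} C.~Okonek and H.~Spindler. Das Spektrum torsionsfreier Garben II. In \emph{Seminar on deformations}, Lecture Notes in Math. 1165, pages 211--234. Springer, 1985.

\bibitem[Sch20]{Sch20} B.~Schmidt. Rank two sheaves with maximal third Chern character in three-dimensional projective space. \emph{Mat. Contemp.}, 47:228--270, 2020.

\bibitem[Sch21]{Sch21} B.~Schmidt. Sheaves of low rank in three dimensional projective space. arXiv:2112.06260.

\bibitem[Sun16]{Sun} H.~M. Sun. Tilt-stability, vanishing theorems and Bogomolov--Gieseker type inequalities. arXiv:1609.03245.

\end{thebibliography}
\end{document}
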